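# Restriction of scalars for contramodules without flatness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f:R\to S$ be a continuous map of complete right linear topological rings with countable bases of neighborhoods of zero. Positselski proved three theorems about restriction of scalars $f_\sharp$ on contramodules, assuming that the topologies are two-sided and that $f$ is proflat. We remove both assumptions and give necessary and sufficient conditions. The functor $f_\sharp$ has a right adjoint if and only if $f$ is taut and satisfies an Artin–Rees condition. The same condition implies the pseudopullback theorem, and for commutative rings it is equivalent to it. For noncommutative taut maps we find the exact condition, which is strictly weaker. For a taut map, $f_\sharp$ is fully faithful if and only if $f$ is an epimorphism of topological rings. One example shows that all three theorems fail without countability.

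## 1. Introduction

A *topological ring* is assumed to be complete and separated, with a base of neighborhoods of zero consisting of open right ideals. Ring maps are continuous. **Except in §6.4, $f:R\to S$ is a map of topological rings that both have countable bases.** We write $\operatorname{Hom}^R$ for contramodule morphisms and

$$f_\sharp:S\text{-Contra}\longrightarrow R\text{-Contra}$$

for restriction of scalars. We say that $R$ *satisfies* (FF) if the forgetful functor $R\text{-Contra}\to R\text{-Mod}$ is fully faithful. Consider the square of forgetful functors

$$
\begin{array}{ccc}
S\text{-Contra}&\longrightarrow&S\text{-Mod}\\
\downarrow&&\downarrow\\
R\text{-Contra}&\longrightarrow&R\text{-Mod}.
\end{array}\tag{$\square$}
$$

### Previous results

The strongest general results known to me are due to Positselski [P]. Suppose that both topologies are two-sided linear and that $f$ is *left proflat*. This means that $f=\varprojlim(R_n\to S_n)$ for towers of surjective ring maps, where $R_n\otimes_{R_{n+1}}S_{n+1}\cong S_n$ and each $S_n$ is a flat left $R_n$-module. Then:

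1. $f_\sharp$ has a right adjoint [P, Theorem 10.4].
2. If $R$ satisfies (FF), then $(\square)$ is a pseudopullback [P, Theorem 9.5].
3. $f_\sharp$ is fully faithful if and only if $f$ is a *proepimorphism*, meaning that all induced maps of discrete quotient rings are ring epimorphisms [P, Corollary 7.8].

Without flatness, [P] proves versions of these statements for separated contramodules. It also shows that statement 2 can then fail [P, Examples 9.8]. Its Theorem 7.4 allows right linear topologies, but assumes that $f_\sharp$ preserves flatness.

Exact criteria were known in two special cases. Full faithfulness was characterized for discrete $R$ with dense image in $S$ [P1, Theorem 6.2]. For adic maps from $\mathbb Z[[x_1,\dots,x_d]]$ to commutative rings, statement 2 amounts to a part of the weak proregularity condition [P2, Remark 3.8]. The commutative adic setting is developed further in [P3].

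### New results

For an open right ideal $I\subset R$ and an $R$-contramodule $P$, let $I*P\subset P$ be the subgroup of all infinite sums with coefficients in $I$. It is denoted $I\rightthreetimes P$ in [P]. As in [P], the map $f$ is *taut* if the closure of $f(I)S$ is open for every open right ideal $I$.

**Definition.** Choose an exact sequence of $R$-contramodules $0\to K\to F\to P\to0$ with $F$ free. We call $P$ *Artin–Rees* if for every open right ideal $I$ there is an open right ideal $I'$ such that

$$K\cap(I'*F)\subset I*K .$$

We call $f$ *Artin–Rees* if the left $R$-contramodule $S$ is Artin–Rees.

Proposition 5 shows that this does not depend on $F$. For two-sided topologies it also restates the condition using ordinary $\operatorname{Tor}_1$ over the discrete quotient rings. Proflat maps are taut and Artin–Rees, with $I'=I$ [P, Lemmas 3.3(b) and 4.5, Corollary 5.5]. Many nonflat maps are taut and Artin–Rees as well, for instance all adic maps of commutative Noetherian adic rings (§6.1).

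**Theorem A (right adjoint).** *The following are equivalent.*

1. *$f_\sharp$ has a right adjoint.*
2. *$f_\sharp$ preserves the coproduct of countably many copies of $S$.*
3. *$f$ is taut and Artin–Rees.*

*The right adjoint is then $\operatorname{Hom}^R(S,-)$, with infinite sums given by the explicit formula (3) below.*

Throughout, $L=S[[\mathbb N]]$ is the free $S$-contramodule on generators $e_i$, $i\in\mathbb N$.

**Theorem B (pseudopullback).** *Suppose that $R$ satisfies* (FF).

* **(a)** *If $f$ is taut and Artin–Rees, then $(\square)$ is a pseudopullback.*
* **(b)** *If $R$ is commutative and $f(R)$ is central in $S$, then $(\square)$ is a pseudopullback if and only if $f$ is taut and Artin–Rees.*
* **(c)** *Let $f$ be any taut map, and choose a surjection $F\to L$ from a free $R$-contramodule. Then $(\square)$ is a pseudopullback if and only if the composite*
$$\theta_N:\operatorname{Tor}_1^R(N,F)\longrightarrow\operatorname{Tor}_1^R(N,L)\longrightarrow\operatorname{Tor}_1^S(N,L)$$
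*is surjective for every discrete right $S$-module $N$. Here Tor is taken over the abstract rings.*

Proposition 7 gives a form of (b) that does not assume (FF).

**Theorem C (full faithfulness).** *For every $f$, the following are equivalent.*

1. *$f_\sharp$ is fully faithful.*
2. *$f_\sharp$ is fully faithful on separated contramodules.*
3. *The natural surjection $(S/J)\odot_RL\to(S/J)^{(\mathbb N)}$ is bijective for all $J$ in some base of open right ideals of $S$.*

*If $f$ is taut, they are also equivalent to each of the following.*

4. *Restriction of scalars is fully faithful on discrete right modules.*
5. *$f$ is an epimorphism in the category of all topological rings.*

*If $f$ is taut and both topologies are two-sided linear, they are also equivalent to:*

6. *$f$ is a proepimorphism.*

Section 6 contains applications and examples. We give an exact answer to the question left open in [P, §1.7]. For a surjection of finitely generated pro-$p$ groups with kernel $H$, the right adjoint exists exactly when $H$ is finitely generated, whereas $(\square)$ is a pseudopullback exactly when $H$ is finitely generated as a normal subgroup. We also show that countability cannot be dropped.

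We do not classify the pseudopullback property for maps that are neither taut nor central. It can hold for such maps (§6.3).

## 2. Coproducts of contramodules

### Background

We use the following standard facts; see [P, §§2, 3, 6].

A family in $R$ is *null* if every neighborhood of zero contains all but finitely many of its members. The set of null families indexed by $X$ is $R[[X]]$. A left $R$-contramodule is a set $P$ with operations $\sum_xr_xp_x$, for all sets $X$, all $r\in R[[X]]$ and all $p\in P^X$, such that

$$\sum_x\delta_{xy}p_x=p_y,\qquad \sum_yr_y\Big(\sum_xr_{yx}p_x\Big)=\sum_x\Big(\sum_yr_yr_{yx}\Big)p_x .$$

Since $R$ has a countable base, null families have countable support. An *$R$-morphism* means a morphism of $R$-contramodules, while *$R$-linear* refers to the underlying modules.

The category $R\text{-Contra}$ is abelian and has coproducts. Its forgetful functor is exact and preserves products. The free contramodule $R[[X]]\subset R^X$ is projective and is the coproduct of $X$ copies of $R$. The functor $f_\sharp$ is exact and faithful, and has a left adjoint $f^\sharp$.

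Every infinite sum in $P$ is congruent modulo $I*P$ to a finite subsum. The contramodule $P$ is *separated* if $\bigcap_II*P=0$. Free contramodules are separated.

A right module $N$ is *discrete* if its elements have open annihilators. The contratensor product $N\odot_RP$ is the quotient of $N\otimes_{\mathbb Z}P$ by the relations $n\otimes\sum r_xp_x=\sum nr_x\otimes p_x$. Put $A^+=\operatorname{Hom}_{\mathbb Z}(A,\mathbb Q/\mathbb Z)$. For discrete $N$, the group $N^+$ is a separated contramodule, and

$$\operatorname{Hom}^R(P,N^+)=(N\odot_RP)^+,\qquad (R/I)\odot_RP=P/(I*P).\tag{1}$$

Comparing this with $\operatorname{Hom}_R(P,(R/I)^+)=(P/IP)^+$ shows that **under (FF) one has $I*P=IP$**. This duality argument is from [PS, Lemma 7.11].

We also use the following result of Positselski and Rosický.

**Nakayama lemma** [PR, Lemma 6.14]. *Over a topological ring with a countable base, a contramodule $P$ with $I*P=P$ for all open right ideals $I$ is zero.*

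Fix bases of open right ideals $R=I_0\supset I_1\supset\cdots$ and $S=J_0\supset J_1\supset\cdots$.

### The map from the coproduct to the product

The first lemma abstracts the successive approximation argument of [P, Lemma 5.4].

**Lemma 1.** *Let $P$ be an $R$-contramodule. Let $U_0\supset U_1\supset\cdots$ be subgroups with zero intersection, each containing some $I_n*P$. Suppose that for every $n$ there is $m(n)$ such that*

$$U_{m(n)}\subset I_n*P+U_l\quad\text{for all }l.$$

*Then $U_{m(n)}\subset I_n*P$.*

*Proof.* Let $u_n\in U_{m(n)}$. For $i\ge n$, write inductively $u_i=a_i+u_{i+1}$, with $a_i\in I_i*P$ and $u_{i+1}\in U_{\max(m(i+1),\,i+1)}$. Write $a_i=\sum_jr_{ij}p_{ij}$ with $r_{ij}\in I_i$. The whole family $(r_{ij})$ is null, so $a=\sum_{i,j}r_{ij}p_{ij}$ is defined and lies in $I_n*P$. For every $k>n$,

$$u_n-a=u_k-\sum_{i\ge k,\;j}r_{ij}p_{ij}\in U_k+I_k*P .$$

Hence $u_n-a$ lies in every $U_l$, and $u_n=a$. ∎

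Let $P\{X\}\subset P^X$ consist of the countably supported families $(p_x)$ such that, for each $n$, all but finitely many $p_x$ lie in $I_n*P$.

**Lemma 2.** *The image of $\coprod_XP\to P^X$ is $P\{X\}$. Every family in $P\{X\}$ can be written as $p_x=\sum_jr_{xj}p_{xj}$, where the whole family $(r_{xj})_{(x,j)\in X\times\mathbb N}$ is null.*

*Proof.* A coproduct is generated by its summands. So the image consists of the sums $\sum_ir_iv_i$, with $(r_i)$ a null sequence and each $v_i\in P^X$ finitely supported. Such a sum lies in $P\{X\}$, because only finitely many $r_i$ lie outside $I_n$.

Conversely, let $(p_x)\in P\{X\}$. On its countable support choose integers $n(x)$, each value occurring finitely often, with $p_x\in I_{n(x)}*P$. Write $p_x=\sum_jr_{xj}p_{xj}$ with $r_{xj}\in I_{n(x)}$, and put $r_{xj}=0$ off the support. Then $(r_{xj})$ is null and $(p_x)=\sum_{x,j}r_{xj}\,\iota_x(p_{xj})$, where $\iota_x:P\to P^X$ is the coordinate inclusion. ∎

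Let

$$\gamma_X:\coprod\nolimits_XS\longrightarrow S[[X]]\subset S^X$$

be the natural map, where the coproduct is taken in $R\text{-Contra}$. We show that tautness is equivalent to its surjectivity, and the Artin–Rees condition to its injectivity.

**Proposition 3.** *The following are equivalent:* (i) *$f$ is taut;* (ii) *every $I_n*S$ is open in $S$;* (iii) *every $\gamma_X$ is surjective;* (iv) *$\gamma_{\mathbb N}$ is surjective.*

*Proof.* Infinite sums in $S$ are convergent series, so

$$f(I_n)S\subset I_n*S\subset\overline{f(I_n)S}.$$

This gives (ii)⇒(i). By continuity of $f$, it also shows that each $J_l$ contains some $I_n*S$. Lemma 1 with $P=S$ and $U_l=J_l$ now gives (i)⇒(ii).

Under (ii) we have $S\{X\}=S[[X]]$, so Lemma 2 gives (iii), and hence (iv). If $I_n*S$ is not open, choose $t_l\in J_l\setminus I_n*S$ for each $l$. Then $(t_l)$ lies in $L$ but not in $S\{\mathbb N\}$, so (iv) fails. ∎

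**Corollary 4.** *Let $f$ be taut. An $S$-linear $R$-morphism between $S$-contramodules is an $S$-morphism. An $S$-submodule of an $S$-contramodule that is an $R$-subcontramodule is an $S$-subcontramodule.*

*Proof.* By Lemma 2 and Proposition 3, every $t\in S[[X]]$ can be written as $t_x=\sum_jf(r_{xj})s_{xj}$ with $(r_{xj})$ null. In any $S$-contramodule we then have

$$\sum_xt_xq_x=\sum_{x,j}r_{xj}(s_{xj}q_x).\tag{2}$$

Both assertions follow. ∎

**Proposition 5.** *Let $0\to K\to F\to P\to0$ be exact in $R\text{-Contra}$, with $F$ free. The following are equivalent.*

* (i) *For every $n$ there is $m$ with $K\cap(I_m*F)\subset I_n*K$.*
* (ii) *The map $\coprod_XP\to P^X$ is injective for every set $X$.*
* (iii) *This map is injective for $X=\mathbb N$.*

*If the $I_n$ are two-sided, put $R_n=R/I_n$ and $P_n=P/(I_n*P)$. Then these conditions are also equivalent to:*

* (iv) *For every $n$ there is $m\ge n$ such that $\operatorname{Tor}_1^{R_l}(R_m,P_l)\to\operatorname{Tor}_1^{R_l}(R_n,P_l)$ is zero for all $l\ge m$.*

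*Proof.* Write $F=R[[Y]]$. Then $\coprod_XF=R[[X\times Y]]$ embeds in $F^X$, so it is identified with $F\{X\}$. By Lemma 2, the image of $\coprod_XK$ in it is $K\{X\}$. Coproducts are right exact, so $\coprod_XP=F\{X\}/K\{X\}$. Therefore

$$\ker\Big(\coprod\nolimits_XP\to P^X\Big)=\big(F\{X\}\cap K^X\big)\big/K\{X\}.$$

Condition (i) makes this quotient zero, so (i)⇒(ii)⇒(iii). If (i) fails for $n$, choose $k_m\in K\cap(I_m*F)$ outside $I_n*K$, for each $m$. The sequence $(k_m)$ gives a nonzero element of the kernel for $X=\mathbb N$. Thus (iii)⇒(i).

For (iv), let $K_l$ be the image of $K$ in the free $R_l$-module $F_l=F/(I_l*F)$. Then $P_l=F_l/K_l$, and for $m\le l$,

$$\operatorname{Tor}_1^{R_l}(R_m,P_l)=(K_l\cap I_mF_l)/I_mK_l .$$

Put $U_m=K\cap(I_m*F)$. The image of $U_m$ in $F_l$ is $K_l\cap I_mF_l$, and the image of $I_n*K$ is $I_nK_l$. So the map in (iv) vanishes exactly when $U_m\subset I_n*K+U_l$. Hence (i)⇒(iv), and Lemma 1 applied to $K$ gives (iv)⇒(i). ∎

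## 3. Proof of Theorem A

A functor with a right adjoint preserves coproducts, so (1)⇒(2). Condition (2) says that $\gamma_{\mathbb N}$ is bijective. By Propositions 3 and 5, this is equivalent to condition (3), and it implies that every $\gamma_X$ is bijective. Assuming this, we construct the right adjoint.

**The contramodule structure.** Let $P$ be an $R$-contramodule and put $H=\operatorname{Hom}^R(S,P)$. For $h=(h_x)\in H^X$ there is a unique $R$-morphism

$$\tilde h:S[[X]]\to P\quad\text{with}\quad\tilde h(se_x)=h_x(s).$$

For $t\in S[[X]]$, define $t\cdot h=\sum_xt_xh_x$ by

$$(t\cdot h)(s)=\tilde h(st).$$

This is an element of $H$, because $s\mapsto st$ is an $S$-morphism $S\to S[[X]]$.

Clearly $e_x\cdot h=h_x$. To check associativity, let $u:S[[Y]]\to S[[X]]$ be an $S$-morphism and put $h'_y=u(e_y)\cdot h$. Then $\tilde h(u(se_y))=h'_y(s)$, so $\widetilde{h'}=\tilde h\circ u$ by uniqueness. For $t\in S[[Y]]$ we obtain

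$$(t\cdot h')(s)=\tilde h(u(st))=\tilde h(s\,u(t))=(u(t)\cdot h)(s).$$

Thus $H$ is an $S$-contramodule, functorially in $P$. Its underlying module structure is the usual one, $(th)(s)=h(st)$.

Explicitly, given $s$ and $t$, write $st_x=\sum_jf(r_{xj})s_{xj}$ with $(r_{xj})$ null. Then

$$\Big(\sum_xt_xh_x\Big)(s)=\sum_{x,j}r_{xj}\,h_x(s_{xj}).\tag{3}$$

**The adjunction.** The evaluation map $H\to P$, $h\mapsto h(1)$, is an $R$-morphism, since $\tilde h(\sum r_xe_x)=\sum r_xh_x(1)$ for $r\in R[[X]]$. Composition with it gives a natural map

$$\operatorname{Hom}^S(Q,H)\longrightarrow\operatorname{Hom}^R(f_\sharp Q,P).$$

For $Q=S[[X]]$ this is the bijection $h\mapsto\tilde h$. Both sides take cokernels in $Q$ to kernels, and every $Q$ is a cokernel of a morphism of free contramodules. So the map is bijective for all $Q$. ∎

## 4. Proof of Theorem B

Under (FF), an $R$-module carries at most one compatible contramodule structure. The pseudopullback of $R\text{-Contra}\to R\text{-Mod}\leftarrow S\text{-Mod}$ is therefore equivalent to the full subcategory

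$$\mathcal P=\{Q\in S\text{-Mod}:\text{ the }R\text{-module }Q\text{ underlies an }R\text{-contramodule}\}.$$

The square $(\square)$ is a pseudopullback exactly when $S\text{-Contra}\to\mathcal P$ is an equivalence.

**Lemma 6.** *Assume* (FF) *and let $f$ be taut. Then $S\text{-Contra}\to\mathcal P$ is fully faithful. It is an equivalence if and only if, for every $Q\in\mathcal P$ and every sequence $(q_i)$ in $Q$, there is an $S$-linear map $L\to Q$ with $e_i\mapsto q_i$.*

*Proof.* Full faithfulness follows from (FF) and Corollary 4. The stated condition is necessary because $L$ is free.

Suppose it holds. An $S$-linear map $S[[X]]\to Q$ is an $R$-morphism. Since $\gamma_X$ is surjective, such a map is determined by the images of the $e_x$. Now take $X=Q$. The maps $S[[X_0]]\to Q$ with $e_q\mapsto q$, for countable $X_0\subset X$, are compatible by this uniqueness. They glue to an $S$-linear surjection $S[[X]]\to Q$. Its kernel is an $R$-subcontramodule by (FF), hence an $S$-subcontramodule by Corollary 4. So $Q$ underlies an $S$-contramodule. ∎

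### Part (a)

Let $Q\in\mathcal P$. By (FF) and Theorem A, the $S$-module $H=\operatorname{Hom}_R(S,Q)=\operatorname{Hom}^R(S,Q)$ is an $S$-contramodule. The map

$$Q\longrightarrow H,\qquad q\longmapsto(s\mapsto sq),$$

is injective and $S$-linear. By (FF) it is an $R$-morphism, so its image is an $S$-subcontramodule by Corollary 4. Thus $Q$ underlies an $S$-contramodule. Full faithfulness is part of Lemma 6. ∎

### Part (b)

We prove a statement that does not need (FF). Let $R$ be commutative and $f(R)$ central. Let $\mathcal B$ be the category of $R$-contramodules $Q$ with an $S$-module structure that extends the $R$-module structure and for which $(s,q)\mapsto sq$ is an $R$-morphism in each variable. Its morphisms are the $S$-linear $R$-morphisms.

By centrality, every $S$-contramodule gives an object of $\mathcal B$. Under (FF) we have $\mathcal B=\mathcal P$, so the following proposition contains (b).

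**Proposition 7.** *The functor $S\text{-Contra}\to\mathcal B$ is an equivalence if and only if $f$ is taut and Artin–Rees.*

*Proof.* Let $P$ be an $R$-contramodule. Since $R$ is commutative, $H=\operatorname{Hom}^R(S,P)$ is an $R$-subcontramodule of $P^S$. Put $(th)(s)=h(st)$. This action is an $R$-morphism in $h$, because sums in $H$ are pointwise. By centrality, it extends the $R$-action and is an $R$-morphism in $t$. Thus $H\in\mathcal B$.

For $Q\in\mathcal B$, sending $g:Q\to P$ to $q\mapsto(s\mapsto g(sq))$ gives a bijection $\operatorname{Hom}^R(Q,P)\to\operatorname{Hom}_{\mathcal B}(Q,H)$. Its inverse is evaluation at $1$. So $\mathcal B\to R\text{-Contra}$ always has a right adjoint. If $S\text{-Contra}\to\mathcal B$ is an equivalence, then $f_\sharp$ has a right adjoint, and Theorem A applies.

Conversely, let $f$ be taut and Artin–Rees. The functor is fully faithful by Corollary 4. Let $Q\in\mathcal B$. Since $\gamma_Q$ is bijective, there is a surjective $R$-morphism $\pi:S[[Q]]\to Q$ with $\pi(se_q)=sq$. For $t\in S$, the maps $v\mapsto\pi(tv)$ and $v\mapsto t\pi(v)$ are $R$-morphisms that agree on each summand $Se_q$. Hence they are equal, and $\pi$ is $S$-linear. By Corollary 4, $\ker\pi$ is an $S$-subcontramodule, and $Q\cong S[[Q]]/\ker\pi$ in $\mathcal B$. ∎

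### Part (c): sufficiency

Assume that every $\theta_N$ is surjective. We verify the condition of Lemma 6.

Let $Q\in\mathcal P$ and $q_i\in Q$. Let $G\subset L\oplus Q$ be the smallest subset that contains all $g_i=(e_i,q_i)$ and is both an $S$-submodule and an $R$-subcontramodule. The projection $G\to L$ is onto because $\gamma_{\mathbb N}$ is. We obtain an exact sequence of $S$-modules and of $R$-contramodules

$$0\longrightarrow W\longrightarrow G\longrightarrow L\longrightarrow0 .$$

It suffices to show that $W=0$, since $G$ is then the graph of the required map. For every open right ideal $I\subset R$, the right ideal $IS=I*S$ is open, by (FF) and Proposition 3.

*Step 1: $G=G_0+IG$ for every $I$, where $G_0=\bigoplus_iSg_i$.*

Put $G'=\bigcap_I(G_0+IG)$. Given $s\in S$ and $I$, continuity provides $I'$ with $sf(I')\subset IS$. Then $s(G_0+I'G)\subset G_0+IG$. So $G'$ is an $S$-submodule.

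An infinite $R$-linear combination of elements of $G'$ is congruent, modulo $I*G=IG$, to a finite one. It therefore lies in $G_0+IG$ for every $I$. So $G'$ is also an $R$-subcontramodule, and minimality gives $G'=G$.

*Step 2: $G/IG\to L/IL$ is injective.*

By Step 1, a class in $G/IG$ is represented by a finite sum $\sum s_ig_i$. If its image lies in $IL\subset(IS)^{\mathbb N}$, then every $s_i$ lies in $IS$. Hence the class is zero.

*Step 3: $W=0$.*

Take the discrete module $N=S/IS$. There is an exact sequence

$$\operatorname{Tor}_1^S(N,G)\longrightarrow\operatorname{Tor}_1^S(N,L)\longrightarrow W/IW\longrightarrow G/IG\longrightarrow L/IL .$$

Since $F$ is a projective $R$-contramodule, $F\to L$ lifts to $G$. Thus $\theta_N$ factors through the first arrow, which is therefore surjective. The last arrow is injective by Step 2. Hence $W=IW$ for all $I$, and $W=0$ by the Nakayama lemma.

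### Part (c): necessity

Assume that $(\square)$ is a pseudopullback, and let $N$ be a discrete right $S$-module. Under the standard isomorphisms $\operatorname{Tor}_1(N,-)^+\cong\operatorname{Ext}^1(-,N^+)$, the dual of $\theta_N$ is the map

$$\operatorname{Ext}^1_S(L,N^+)\longrightarrow\operatorname{Ext}^1_R(F,N^+)$$

given by restricting scalars and pulling back along $F\to L$. We must show that it is injective.

Let $0\to N^+\to E\to L\to0$ represent an element of its kernel. Then $F\to L$ has an $R$-linear lift $\lambda:F\to E$. Put $K=\ker(F\to L)$. As an $R$-module, $E$ is the cokernel of

$$K\longrightarrow N^+\oplus F,\qquad k\longmapsto(-\lambda(k),k).$$

This map is an $R$-morphism by (FF), so $E\in\mathcal P$. By assumption, $E\to L$ is then a surjective morphism of $S$-contramodules. It splits because $L$ is free. ∎

## 5. Proof of Theorem C

The equivalence of (1)–(3) uses a countable base only for $S$. For discrete $R$, the idea of testing the adjunction counit on free contramodules appears in [PPT].

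**(1)⇒(2)** is trivial.

**(2)⇒(3).** By formula (1), the dual of the surjection in (3) is the inclusion

$$\operatorname{Hom}^S(L,(S/J)^+)\subset\operatorname{Hom}^R(L,(S/J)^+).\tag{4}$$

Both $L$ and $(S/J)^+$ are separated, so this is an equality.

**(3)⇒(1).** Let $\varepsilon:f^\sharp f_\sharp L\to L$ be the counit. For every $S$-contramodule $Q$, composition with $\varepsilon$ is the inclusion

$$\operatorname{Hom}^S(L,Q)\subset\operatorname{Hom}^R(L,Q)=\operatorname{Hom}^S(f^\sharp f_\sharp L,Q).$$

So $\varepsilon$ is an epimorphism, and it splits because $L$ is free. With $Z=\ker\varepsilon$ we get

$$\operatorname{Hom}^R(L,Q)\big/\operatorname{Hom}^S(L,Q)\cong\operatorname{Hom}^S(Z,Q).$$

By hypothesis, the inclusion (4) is an equality for all $J$ in a base. Taking $Q=(S/J)^+$ gives $(Z/(J*Z))^+=0$. Hence $Z=0$ by the Nakayama lemma, and every $R$-morphism from $L$ to an $S$-contramodule is an $S$-morphism.

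Now let $g:P\to Q$ be an $R$-morphism of $S$-contramodules, and let $(p_i)$ be a sequence in $P$. The composite of $g$ with the $S$-morphism $L\to P$, $e_i\mapsto p_i$, is an $S$-morphism. So $g(\sum t_ip_i)=\sum t_ig(p_i)$ for all $t\in L$. All sums over $S$ are countable, so $g$ is an $S$-morphism.

**(1)⇒(4).** Let $h:M\to N$ be an $R$-linear map of discrete right $S$-modules. Then $h^+:N^+\to M^+$ is an $R$-morphism, hence $S$-linear. So $h$ is $S$-linear.

**(4)⇒(3), for taut $f$.** Let $N$ be a discrete right $S$-module. The right $S$-module $N\odot_RS$ is generated by the elements $n\otimes1$. If $nI=0$, then $n\otimes1$ is annihilated by $I*S$, which is open by Proposition 3. So $N\odot_RS$ is discrete. By hypothesis, the $R$-linear map $n\mapsto n\otimes1$ is $S$-linear; that is, $ns\otimes1=n\otimes s$.

Since $\gamma_{\mathbb N}$ is surjective, $N\odot_RL$ is spanned by the elements $n\otimes se_i=ns\otimes e_i$. Thus the map $N^{(\mathbb N)}\to N\odot_RL$, $(n_i)\mapsto\sum n_i\otimes e_i$, is surjective. It is a section of the natural map $N\odot_RL\to N^{(\mathbb N)}$, which is therefore bijective.

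**(4)⇒(5).** Let $\alpha,\beta:S\to T$ be maps of topological rings with $\alpha f=\beta f$. For an open right ideal $U\subset T$, they define two discrete $S$-module structures on $T/U$. The identity map between these is $R$-linear, hence $S$-linear. Thus $\alpha(s)-\beta(s)\in U$ for every $U$, and $\alpha=\beta$.

**(5)⇒(4).** We adapt the classical argument for ring epimorphisms. Let $h:M\to N$ be an $R$-linear map of discrete right $S$-modules. Let $T$ be the ring of additive endomorphisms of $M\oplus N$, acting on the right. The annihilators of finite subsets make $T$ a topological ring, and the action map $\alpha:S\to T$ is continuous.

The unit $u:(m,n)\mapsto(m,n+h(m))$ of $T$ commutes with $\alpha(f(R))$. Since $f$ is an epimorphism, $u^{-1}\alpha u=\alpha$. This says that $h$ is $S$-linear.

**(4)⇔(6), for taut $f$ and two-sided topologies.** A map of abstract rings is an epimorphism exactly when restriction of modules is fully faithful [St, §XI.1]. This gives (4)⇒(6).

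Conversely, let $h:M\to N$ be as above and let $m\in M$. Choose an open two-sided ideal $J$ annihilating $mS$, and put $I=f^{-1}(J)$. Then $I$ annihilates $h(mS)$. Annihilators of elements are closed right ideals, so $\overline{f(I)S}$ also annihilates $h(mS)$. By tautness there is an open two-sided ideal $J'\subset\overline{f(I)S}\subset J$.

Thus $h$ restricts to an $R$-linear map between the $S/J'$-modules $mS$ and $\{n\in N:nJ'=0\}$. Since $R/f^{-1}(J')\to S/J'$ is an epimorphism, this restriction is $S$-linear. ∎

## 6. Applications and sharpness

### 6.1. The question on adic rings

Let $R$ and $S$ be commutative rings, complete in the adic topologies of $I=(x_1,\dots,x_d)$ and $IS$. Then $f$ is taut, and $R$ satisfies (FF) by [P2, Proposition 1.5]. In [P, §1.7] it is asked whether $\operatorname{Hom}_R(S,P)$ is an $S$-contramodule for every $R$-contramodule $P$. The answer holds in greater generality.

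**Corollary 8.** *Assume* (FF) *and let $f$ be taut. The $S$-module $\operatorname{Hom}_R(S,P)$ underlies an $S$-contramodule for every $R$-contramodule $P$ if and only if $f$ is Artin–Rees.*

*Proof.* The "if" part is Theorem A. For the converse, both contramodule categories are full subcategories of the module categories, by (FF) and Lemma 6. The usual adjunction for modules therefore makes $\operatorname{Hom}_R(S,-)$ right adjoint to $f_\sharp$. Apply Theorem A again. ∎

In the adic case, take $I_n=(x_1^n,\dots,x_d^n)$ and a presentation $0\to K\to F\to S\to0$. The long exact sequence of Koszul homology gives

$$(K\cap I_nF)/I_nK\;\cong\;\operatorname{coker}\big(H_1(x_1^n,\dots,x_d^n;F)\to H_1(x_1^n,\dots,x_d^n;S)\big).$$

So the answer is positive exactly when this tower of cokernels is pro-zero. In particular, it is positive whenever $S$ is Noetherian, since the tower $H_1(x_1^n,\dots,x_d^n;S)$ is then pro-zero [PSY, Theorem 4.34].

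For $R=\mathbb Z_p$ the tower is $\{s\in S:p^ns=0\}$, with transition maps given by multiplication by $p$. The answer is then positive exactly when the $p$-power torsion of $S$ is bounded. It is negative for $S=\prod_n\mathbb Z/p^n$ with the $p$-adic topology. A negative instance can also be extracted from [P, Examples 9.8(2)].

### 6.2. Compact local algebras and pro-$p$ groups

Let $R$ be a quotient of the noncommutative power series ring $\mathbb F_p\langle\langle x_1,\dots,x_d\rangle\rangle$ by a proper closed ideal. Let $\mathfrak m$ be its maximal ideal. Let $K\subset\mathfrak m$ be a closed two-sided ideal and $f:R\to S=R/K$ the quotient map, which is taut.

**Proposition 9.** *The ring $R$ satisfies* (FF). *Moreover:*

* (a) *$f_\sharp$ has a right adjoint if and only if $K/\mathfrak mK$ is finite.*
* (b) *$(\square)$ is a pseudopullback if and only if $K/(\mathfrak mK+K\mathfrak m)$ is finite.*

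*Proof.* For a compact metrizable abelian group $A$, write $A[[\mathbb N]]$ for its group of null sequences. Continuous surjections between such groups are open, so null sequences lift along them.

The right ideal $\mathfrak m^n$ is generated by the $d^n$ monomials of degree $n$. Lifting along $R^{d^n}\to\mathfrak m^n$ gives $\mathfrak m^n[[\mathbb N]]=\mathfrak m^n\cdot R[[\mathbb N]]$. This is condition (3) of Theorem C for the identity map from $R$ with the discrete topology to $R$. Hence (FF) holds.

(a) Use the presentation $0\to K\to R\to S\to0$. The Artin–Rees condition says that every $\mathfrak m^nK$ is open in $K$. These subgroups are compact, so they are open exactly when they have finite index. As $\mathfrak m^nK/\mathfrak m^{n+1}K$ is a quotient of $(K/\mathfrak mK)^{d^n}$, this holds for all $n$ exactly when $K/\mathfrak mK$ is finite. Apply Theorem A.

(b) The category $\mathcal P$ consists of the $R$-contramodules annihilated by $K$. Let $E=K[[\mathbb N]]$ be the kernel of the surjection $R[[\mathbb N]]\to L$. Let $E'\subset E$ be the subcontramodule generated by $K\cdot R[[\mathbb N]]$. Then $R[[\mathbb N]]/E'$ is the free object of $\mathcal P$ on $\mathbb N$. By Lemma 6, $(\square)$ is a pseudopullback exactly when $E=E'$. By the Nakayama lemma, this is equivalent to

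$$E=K\cdot R[[\mathbb N]]+\mathfrak mE .$$

Put $M=K/\mathfrak mK$, a compact right $R$-module. Lifting null sequences gives $\mathfrak mE=(\mathfrak mK)[[\mathbb N]]$ and $E/\mathfrak mE=M[[\mathbb N]]$. So the condition says that every null sequence in $M$ has the form

$$\Big(\sum_{j=1}^ku_jt_{ji}\Big)_{i\in\mathbb N},\qquad u_j\in M,\quad(t_{ji})_i\in R[[\mathbb N]].\tag{5}$$

If $M/M\mathfrak m$ is finite, then $M$ is finitely generated, by Nakayama's lemma for compact modules. Lifting along a surjection $R^k\to M$ gives (5).

If the compact group $M/M\mathfrak m$ is infinite, it contains a null sequence of nonzero elements. A null lift of this sequence to $M$ is not of the form (5), because sequences of that form eventually lie in $M\mathfrak m$. ∎

Let $G$ be a finitely generated pro-$p$ group with a closed normal subgroup $H$, and let $f:\mathbb F_p[[G]]\to\mathbb F_p[[G/H]]$. Shapiro's lemma gives $K/\mathfrak mK\cong H_1(H,\mathbb F_p)$, with $G$ acting by conjugation. Thus

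$$K/\mathfrak mK\cong H/\overline{H^p[H,H]},\qquad K/(\mathfrak mK+K\mathfrak m)\cong H/\overline{H^p[H,G]}.$$

Consequently, **$f_\sharp$ has a right adjoint exactly when $H$ is topologically finitely generated, and $(\square)$ is a pseudopullback exactly when $H$ is finitely generated as a closed normal subgroup of $G$.** Compare the finiteness criteria for the contramodule-to-module functor in [P4].

For example, let $G$ be free of rank two and let $H$ be the closed normal subgroup generated by one of the two free generators. Then $(\square)$ is a pullback in the above sense, but $f_\sharp$ has no right adjoint. So the condition in Theorem B(c) is strictly weaker than the Artin–Rees condition.

### 6.3. Three remarks on the hypotheses

**Right linear topologies give new cases.** Let $k$ be a field and $V=k[x,x^{-1}]/k[x]$. Let $S$ be the ring of $k$-linear endomorphisms of $V$, acting on the right and topologized by annihilators of finite sets. Consider $f:k[[x]]\to S$.

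Since $x$ acts surjectively on $V$, the right ideal $x^nS$ is the annihilator of the finite-dimensional space $\ker x^n$. These ideals form a base, so $f$ is taut. Also $x$ has a left inverse in $S$. Hence $S$ has no left $x$-torsion, so $f$ is Artin–Rees, and $S$ has no proper open two-sided ideal. By Theorem B(a), an $S$-module underlies an $S$-contramodule exactly when it underlies a $k[[x]]$-contramodule.

**Tautness is not necessary for noncentral maps.** The diagonal map $k[[x]]\times k\to S=M_2(k[[x]])$ is not taut. Both rings satisfy (FF), by Theorem C. Every $S$-module has the form $M^2$ for a $k[[x]]$-module $M$. It is a contramodule over either ring exactly when $M$ is a $k[[x]]$-contramodule. So $(\square)$ is a pseudopullback.

**Condition (FF) is necessary in Theorem B(a).** Suppose that $(\square)$ is a pseudopullback for the single map $R\to R[\epsilon]/(\epsilon^2)$. Given an $R$-linear map of contramodules $g:P\to P'$, let $\epsilon$ act on $P\oplus P'$ by $(p,p')\mapsto(0,g(p))$. The result is then an $R[\epsilon]/(\epsilon^2)$-contramodule. The central element $\epsilon$ commutes with infinite sums, so $g$ is an $R$-morphism.

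### 6.4. Countability cannot be dropped

The definition of a proflat map in [P, §5] makes sense without countable bases. For commutative rings, it requires $f$ to be taut and $S/\overline{f(I)S}$ to be flat over $R/I$ for a base of open ideals $I$.

**Proposition 10.** *There is a surjective, open, proflat map $f:R\to S$ of commutative topological rings, where $R$ satisfies* (FF) *and $S$ has a countable base, such that $f_\sharp$ is not full, $f_\sharp$ has no right adjoint, and $(\square)$ is not a pseudopullback.*

The construction is in the spirit of the Roelcke–Dierolf presentation of topological groups as quotients of complete ones; see [P5].

*Proof.* Let $S=\mathbb F_2\oplus V$, where $V=\mathbb F_2^{\mathbb N}$ has the product topology and $V^2=0$. Let $(J_n)$ be a descending base of open ideals of $S$. Fix a nonprincipal ultrafilter $\mathcal U$ on $\mathbb N$. Give the ring $R=S^{\mathbb N}$ the topology with base of ideals

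$$I_{n,B}=\{g:\ g(\mathbb N)\subset J_n,\ g|_B=0\},\qquad B\subset\mathbb N,\ B\notin\mathcal U .$$

These ideals have zero intersection and are closed in the compact product topology. So every compatible family of cosets has exactly one common point, and $R$ is complete and separated.

Define $f(g)=\lim_{\mathcal U}g$. This is a surjective ring map with $f(I_{n,B})=J_n$, so it is continuous, open, taut and a proepimorphism.

If $f(g)\in J_n$, then $C=B\cup\{m:g(m)\notin J_n\}$ is not in $\mathcal U$. Hence $g\equiv1_Cg$ modulo $I_{n,B}$, and $f(1_C)=0$. So the kernel of $R/I_{n,B}\to S/J_n$ is generated by idempotents, which makes this map flat. Thus $f$ is proflat.

Let $(g_i)$ be any sequence of nonzero elements of $R$, and choose $m_i$ with $g_i(m_i)\ne0$. Some $B\notin\mathcal U$ contains $m_i$ for infinitely many $i$. Indeed, the set of values $m_i$ is either finite or splits into two infinite parts, at most one of which lies in $\mathcal U$. Then infinitely many $g_i$ lie outside $I_{0,B}$, so the sequence is not null. Every null family in $R$ therefore has finite support, and $R\text{-Contra}=R\text{-Mod}$. In particular, (FF) holds.

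Since $S^{(\mathbb N)}\ne L$, the functor $f_\sharp$ does not preserve coproducts and has no right adjoint.

Finally, $VL\subset S^{(\mathbb N)}$, so $L/S^{(\mathbb N)}$ is a nonzero vector space over $S/V=\mathbb F_2$. A nonzero functional on it gives a nonzero $S$-linear map $L\to S/V$ vanishing on all $e_i$. This map is not an $S$-morphism. So neither $f_\sharp$ nor $S\text{-Contra}\to\mathcal P$ is full. ∎
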